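# Remanence, Persistence and Memory in Patchwork Dynamics: Bounds and Exact Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** The power laws of patchwork dynamics have so far been numerical fits. Power-law decay of the remanence and of the persistence is proved here for spin glasses in every dimension. For the planar random ferromagnet, the Fisher–Huse bound is shown to hold strictly, and at large coverage any initial bias is amplified into full recovery. For a quench of this ferromagnet at a single patch size, the exponents are exactly λ = 3/2 and κ = 1/2.

---

A spin glass that is held at one temperature, cooled further and reheated recalls where it was held. Some trace of the earlier spin configuration must survive the growth of a competing order and later be amplified. Because the time scales are beyond direct simulation, Thomas, White and Middleton [1] replaced time by length: their patchwork dynamics optimizes randomly placed patches of growing size $\ell$.

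For the planar Ising spin glass (ISG) they fitted a remanence $M\sim\ell^{-\lambda}$, a persistence $P\sim\ell^{-\theta'}$ and a recovery factor $\ell^{\kappa}$, with $\lambda\approx1.4$ and $\theta'\approx\kappa\approx0.5$. They also found $\lambda=1.4\pm0.1$ for the random bond ferromagnet (RBFM). Yang and Middleton [2] refined the ISG values to $\lambda=1.42\pm0.08$ and $\kappa=0.55\pm0.06$, and inferred a recovery length $\ell^{\lambda/\kappa}$. To our knowledge, no power-law bound on these quantities has been proved for $d\ge2$.

In this paper we prove the following. Here $\lambda\ge x$ means $|M|\le\ell^{-x+o(1)}$, and likewise for the other exponents.

| Schedule | Any $d$, including the ISG | Planar RBFM |
|---|---|---|
| Doubling, fixed coverage | $\lambda>\frac12$, $\kappa<\frac d2$, $0<\theta'<\infty$ | $\lambda>1$; $0<\kappa<1$ at large coverage |
| Complete optimization | $\lambda\ge\frac12$ | $\lambda\ge1$ |
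| Large ratio of sizes | $\lambda\ge1-o(1)$, $\kappa\le\frac{d-1}2+o(1)$ | $\lambda\ge\frac32-o(1)$ |
| Single quench | $\lambda\ge1$, $\kappa\le\frac{d-1}2$ | $\lambda=\frac32$, $\kappa=\frac12$ |

We also find the exact coarsening exponents of the RBFM at fixed coverage, and a nearly quadratic lower bound on the recovery length of the quenched ISG. The exact exponents of the ISG are not determined.

The Hamiltonian is $\mathcal H=-\sum J_{ij}s_is_j$ on $\mathbb Z^d$, with i.i.d. continuous nearest-neighbor couplings. They are centered Gaussians for the ISG. For the RBFM, $d=2$ and they are uniform on $[0,1]$. A patch $Q$ is a cube of side $\ell$, and $\partial Q$ is its set of $2d\ell^{d-1}$ outer neighbors. An update puts $Q$ in its ground state given $\partial Q$. This is an odd function of the boundary spins, and an increasing one in the RBFM.

Each patch of the current size $\ell(t)$ arrives at rate $\ell(t)^{-d}$, so each site is covered at rate one. We consider three protocols.

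- A *geometric schedule* has stages $m=0,1,\dots$ of duration (coverage) $c$ and size $\ell_m=R^m$, with $R\ge2$ an integer and $c\ge3\ln R$. The case $R=2$ is the infinite-volume form of the mean-coverage dynamics of [1].
- A *quench* is a single stage of any fixed duration $c$.
- The *complete* dynamics runs on a torus until no patch of the current size can be improved.

The final time is $t_*$ and the final size is $\ell$. Initial spins are fair and independent unless stated otherwise. The environment $\omega$ consists of the couplings and the patch arrivals. We write $B(r)$ for the sup-norm ball about the origin. Constants $C$ may depend on $d,c,R$, and constants $C_d$ only on $d$.

The bound $\lambda\ge d/2$ was proposed by Fisher and Huse [3] and derived under scaling assumptions in [4]. Recovery as amplification of a weak bias is the picture of [5]. Dynamics with bounded multispin flips was studied in [6]. For Glauber dynamics on $\mathbb Z^2$, the results of [7] need a strong initial bias.

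We borrow the counting of information on patch boundaries from local codes [8], and ancestor sets and a second-moment estimate from mixing theory [9]. Phase selection by random boundary spins was proved for the homogeneous ferromagnet in [10]. Our use of decision trees follows [11].

A *causal path* is a sequence of sites $x_0,\dots,x_n$ and time-ordered patches with $x_{i-1}\in\partial Q_i$ and $x_i\in Q_i$. Information travels only along such paths. Within a stage of size $\ell$, the expected number of patch sequences carrying a path of $n$ steps from, or to, a given cube of side $\ell$ is at most
$$(3^dc)^n/n!.\tag{1}$$

The *descendants* $D_t(j)$ of a site start as $\{j\}$. When $Q$ arrives, $D$ becomes $D\cup Q$ if it meets $\partial Q$, and $D\setminus Q$ otherwise. Given $\omega$, the spin $s_i(t)$ is an odd function of the initial spins of its *ancestors* $\{j:i\in D_t(j)\}$. Spins with disjoint ancestor sets are therefore independent and fair.

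**Lemma 1.** *Let $a\ge C_d(1+c)$. With probability at least $1-e^{-a}$, no causal path crosses $B(2a\ell_m)\setminus B(a\ell_m)$, in either direction, by the end of stage $m$. This event depends only on patches inside $B((2a+1)\ell_m)\setminus B((a-1)\ell_m)$.*

*Proof.* A minimal crossing uses only such patches. In some stage $m-k$ it must move a distance at least $a\ell_m2^{-k/2}/4$, which takes at least $aR^{k/2}/4$ steps. These steps start in one of $(C_daR^k)^d$ cubes of side $\ell_{m-k}$. By (1), the probability is at most $\sum_k(C_daR^k)^d e^{-2aR^{k/2}}\le e^{-a}$. ∎

For the RBFM we use planar duality. The bonds touching $Q$ are dual to a square grid, whose perimeter $\Pi$ has one edge for each site of $\partial Q$. The vertices of $\Pi$ where the boundary condition $\eta$ changes sign are *terminals*. The possible sets of broken bonds are exactly the *joins*, that is, the edge sets whose odd vertices are the terminals.

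The ground state is the join of least weight $\sum J_e$. This weight is at most $4\ell$, since the minus edges of $\Pi$ form a join. The optimal join has no cycle, so it splits into noncrossing paths, the *walls*, which pair the terminals. Any collection of walls is optimal for its own endpoints, since otherwise a symmetric difference would improve the whole join. In particular, each wall is determined by its endpoints.

Put $\alpha=1/100$, and call a self-avoiding path of $n$ edges *light* if its weight is below $\alpha n$. As in [12],
$$\mathbb P(\text{a light path of $n$ edges starts at a given vertex})\le4^n(\alpha n)^n/n!\le e^{-n}.\tag{2}$$
Let $W$ be the largest total wall length over all $\eta$. Walls that are not light contribute at most $4\ell/\alpha$. Each terminal ends only one wall, so (2) gives $\mathbb EW\le C\ell$.

We begin with coarsening. Let $b$ be the mean distance from the origin to a domain wall, measured against a ground state that depends only on the couplings. Let $\delta e$ be the residual energy density.

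**Theorem 1.** *For a geometric schedule, $b\le C\ell$ in every model. In the RBFM, $b\asymp\ell$ and $\delta e\asymp\ell^{-1}$.*

The laws $b\sim\ell^{4/3}$ and $\delta e\sim\ell^{-4/3}$ fitted in [1] are thus transients at any fixed coverage. They may still hold for the complete dynamics.

*Proof.* Take $n$ sites on an axis, spaced $5n\ell$ apart, with $n$ large. By Lemma 1 their ancestor sets are disjoint with probability at least $1-ne^{-n}$. In that case they agree with the ground state up to a global sign with probability $2^{1-n}$. Otherwise a wall lies within distance $5n^2\ell$. Hence $b\le C\ell$.

A given set meets no patch after time $t$ with probability at most $e^{-(t_*-t)}$, independently of the past. Since $c\ge3\ln R$,
$$e^{-t_*}+\int_0^{t_*}e^{-(t_*-t)}\ell(t)^{-x}\,dt\le C\ell^{-x}\qquad(0\le x\le2).\tag{3}$$
In the RBFM, the last patch to touch a bond decides whether it is broken, and a patch leaves broken weight at most $4\ell(t)$. Summing over the position and time of this patch, (3) gives $\delta e\le C/\ell$.

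Similarly, $B(r)$ can contain both signs only if no patch has met it, or if it meets the perimeter or a wall of the last patch that did. Perimeter and walls form a connected set, so at most $Cr(W+\ell(t)+r)$ translates of $B(r)$ meet them. By (3), $B(r)$ contains both signs with probability at most $Cr/\ell$ for $1\le r\le\ell$. Hence $b\ge\ell/C$.

Finally, take two boxes of radius $\epsilon\ell$ at horizontal distance $5a\ell$, with $\epsilon$ small and $a$ large. With probability at least $1/4$ they have constant and opposite signs. A path of broken bonds then crosses the strip between them. By (2), its weight is at least $\alpha\epsilon\ell$ with probability tending to one. The strip has area $O(\ell^2)$, so $\delta e\ge1/(C\ell)$. ∎

We next consider the remanence $M=\mathbb E[s_0(0)s_0(t_*)]$ and the probability $P$ that the spin at the origin never flips. Write $D_t=D_t(0)$ and $\delta(t)=\mathbb P(D_t\not\subseteq\{0\})$. One *erasure exponent* $\gamma$ controls our upper bounds on remanence and recovery.

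**Lemma 2.** *There is $\gamma\in(0,1]$ with $\delta(t)\le C\ell(t)^{-\gamma}$ and $\mathbb E|D_{t_*}|\le C\ell^{d-\gamma}$. For a quench, $\gamma=1$. For a geometric schedule one can take $\gamma\ge1-\ln(C_dc^d)/\ln R$, so that $\gamma\to1$ as $R\to\infty$ with $c\le R^{o(1)}$.*

*Proof.* In a quench, the origin lies on an arriving boundary at rate $2d/\ell$ and is covered at rate one. So $\delta\le2d/\ell$. After the first such boundary, $D$ spreads over expected volume at most $C\ell^d$, by (1).

For a geometric schedule, let $N_m$ count the cubes of the $\ell_m$-grid that meet $D$ after stage $m$. The evolution of $D$ commutes with unions, so we may start stage $m$ from one cube $V$ of side $\ell_{m-1}$. Patches containing $V$ arrive at rate at least $1-d/R$. Patches whose boundary meets $V$ arrive at rate at most $d2^d/R$. Since $c\ge3\ln R$, the descendants of $V$ escape immediate erasure with probability at most $C_d/R$. By (1) and the Markov property, they then reach at most $C_dc^d$ cubes on average. Thus $\mathbb EN_m\le(C_dc^d/R)\,\mathbb EN_{m-1}$, which gives the explicit bound.

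It remains to show that $\gamma>0$ for every $R$ and $c$. Fix a large $a$, and $k$ with $R^k\ge100a$. Put $V=B(4a\ell_m)$, and let $G_m$ be the event that:

- the annuli of Lemma 1 with parameters $a$ and $2a$ are uncrossed at the end of stage $m$;
- the first later patch with $(Q\cup\partial Q)\cap V\ne\emptyset$ arrives in stage $m+k$ and contains $V$.

Its probability is at least some $p>0$ independent of $m$. For $m\in k\mathbb N$ these events use disjoint parts of the arrival process, so they are independent. On $G_m$, no site of $B(2a\ell_m)$ has descendants after stage $m+k$. Hence $\mathbb P(D\neq\emptyset)$ decays geometrically in the number of stages. Lemma 1 gives $\mathbb E|D_{t_*}|^2\le C\ell^{2d}$, and Cauchy–Schwarz completes the proof. ∎

**Theorem 2.** *For a geometric schedule or a quench,*
$$|M-e^{-t_*}|\le C\ell^{-(1+\gamma)/2},\qquad\text{and in the RBFM}\qquad|M-e^{-t_*}|\le C\ell^{-1-\gamma/2}\ln^{3/2}(2\ell).$$
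*For the complete dynamics, $|M|$ obeys these bounds with $\gamma=0$. For a geometric schedule, $e^{-c}\ell^{-c/\ln R}\le P\le C\ell^{-\epsilon}$ for some $\epsilon>0$.*

The term $e^{-t_*}$ counts spins that were never updated. It is at most $\ell^{-3}$ in a geometric schedule. For a quench we subtract it in defining $\lambda$.

*Proof.* Let $\sigma$ be the result of updating a fixed patch $Q$ at time $t$, and put $m_j=\mathbb E[s_j(0)\sigma_j\mid\omega]$. Summing over the last patch that covers the origin and using translation invariance,
$$M-e^{-t_*}=\int_0^{t_*}e^{-(t_*-t)}\,\ell(t)^{-d}\,\mathbb E\sum_{j\in Q}m_j\;dt.\tag{4}$$

Suppose that, given $\omega$, the restriction $\sigma_V$ to a set $V\subseteq Q$ takes at most $e^H$ values. The entropy of $s_j(0)$ given $\sigma_V$ is at most that of $s_j(0)\sigma_j$, which is at most $\ln2-m_j^2/2$. Since the initial spins are independent, their mutual informations with $\sigma_V$ satisfy
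$$\tfrac12\sum_{j\in V}m_j^2\le\sum_{j\in V}I(s_j(0);\sigma_V)\le H.$$
Moreover $m_j=0$ unless $D_t(j)$ meets $\partial Q$, which has probability at most $\delta(t)$. By Cauchy–Schwarz,
$$\mathbb E\sum_{j\in V}|m_j|\le\big(2\,\delta(t)\,|V|\,\mathbb EH\big)^{1/2}.\tag{5}$$
Taking $V=Q$ and $H=|\partial Q|\ln2$, and using (3), (4) and Lemma 2, gives the first bound.

For the RBFM, let $V$ be the layer of sites whose *depth*, the distance to the complement of $Q$, lies in $[r,2r)$. Then $|V|\le4r\ell(t)$. Up to a sign, $\sigma_V$ is determined by the walls of length at least $r$. There are at most $W/r$ of these, each determined by its endpoints. Thus $\mathbb EH\le C(\ell(t)/r)\ln2\ell$. Summing (5) over dyadic $r$ gives the second bound.

In the complete dynamics the final state is itself optimal in every patch. So (5) applies to it, conditionally on the couplings, with $\delta=1$.

For persistence, $P\ge e^{-t_*}$ gives the lower bound. On $G_m$, the ancestors of the origin at the end of stage $m$ lie in $B(2a\ell_m)$, and they have no descendants after stage $m+k$. Suppose that $N$ of the events $G_m$, $m\in k\mathbb N$, occur. The values of $s_0$ after these stages are then independent and fair. Therefore $P\le\mathbb E\,2^{1-N}\le C\ell^{-\epsilon}$. ∎

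The first remanence bound also holds for equilibration at any temperature: include the thermal noise in $\omega$.

We turn to memory, for which there are two protocols.

- In the *biased* protocol, the initial spins are independent with $\mathbb E[s_j(0)\xi_j\mid J,\xi]=q_0\ge0$, where $\xi$ is a ground state. The final overlap is $q=\mathbb E[\xi_0s_0(t_*)]$, and $\kappa$ is the growth exponent of $\chi=dq/dq_0|_{q_0=0}$.
- In the *cycle*, one starts from $\xi$, ages with independent couplings, and then restores the original ones.

The two protocols gave the same $\kappa$ in [2]. For the ISG we take the joint law of $(J,\xi)$ to be gauge invariant, as it is for limits of torus ground states with a random overall sign.

**Theorem 3.** *(a) In the biased protocol, $|q|\le Cq_0\ell^{(d-\gamma)/2}$.*

*(b) In the planar ISG, age by a quench of size $\ell$ and coverage at least $4\ln\ell$. Then recover by a quench of size $r$ and fixed coverage. If $\ell\to\infty$ and $r=o(\ell^2/\ln^2\ell)$, the final overlap tends to zero.*

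*Proof.* Let $A$ be the ancestor set of the origin in the recovery run.

(a) On $A$, the biased law has relative entropy at most $q_0^2|A|$ with respect to the fair law. Pinsker's inequality gives $|q|\le q_0(2\mathbb E|A|)^{1/2}$. By translation invariance, $\mathbb E|A|=\mathbb E|D_{t_*}|$.

(b) By gauge invariance, $\xi$ is fair and independent of the variables $J_{ij}\xi_i\xi_j$. Let $\tau$ be the aged state and put $\zeta_j=\xi_j\tau_j$. The final overlap is the mean of an odd $\pm1$-valued function of $\zeta_A$, where the function and $A$ are independent of $\zeta$. It suffices to show that $\zeta_A$ is close to fair in total variation.

The set $A$ lies in $k$ axis-parallel segments of length $r$, and $k$ is tight by (1). Fix these segments and put $t_0=4\ln\ell$. Except with probability $kr\ell^{-4}+2k(r+\ell)t_0\ell^{-2}\to0$, every site of $A$ is covered by aging time $t_0$, and no aging patch up to that time has a side running along a segment. In the exceptional environments, replace $\zeta_A$ by fair spins.

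Let $Z$ be the set of points where the segments are crossed by perpendicular sides of patches up to time $t_0$. In a nonexceptional environment, the spins $\xi_j$ with $j\in A\setminus Z$ are erased without being read. So, given the aging environment, the density $p$ of $\zeta_A$ with respect to the fair law depends only on the coordinates in $Z$. For two independent environments, $\int pp'\le2^{|Z\cap Z'|}$.

Now $Z$ is a union of $2k$ sets, one for each segment and each choice of side. Each contains the sites of its segment independently, with probability at most $t_0/\ell$. Hölder's inequality gives
$$\int(\mathbb Ep)^2\le\mathbb E\,2^{|Z\cap Z'|}\le\big(1+2^{4k^2}t_0^2/\ell^2\big)^r\to1.$$
Hence $\mathbb Ep\to1$ in $L^2$. ∎

In the ferromagnet, recovery can be proved for the doubling schedule itself.

**Theorem 4.** *There is $c_0$ such that, for the RBFM with $R=2$ and any fixed $c\ge c_0$, some $\epsilon>0$ satisfies*
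$$q\ge(1-C/\ell)\tanh(q_0\ell^{\epsilon}/C)\qquad\text{for all }q_0\in[0,1].$$
*Thus $\kappa>0$, and every bias is recovered at a scale polynomial in $1/q_0$.*

*Proof.* The idea is that at most scales, the spins around a site have a fixed chance of making that site irrelevant.

Take $\ell$ large. By (2) and Lemma 1, we may assume that $B(\ell^3)$ contains no light path of $\ell^{1/4}$ or more edges, and that the ancestors of the origin lie in $B(\ell^2)$. We use the following fact.

(F) *If a patch has at most $\beta$ minus boundary spins, where $\beta\ge\ell^{1/4}$, then after its update every minus spin in it is within $C\beta$ of one of them.*

Indeed, each minus cluster touches a minus boundary spin, since otherwise flipping it would lower the energy. Its outer contour consists of broken bonds and minus edges of $\Pi$. The contour therefore has weight at most $2\beta$ and length at most $C\beta$.

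*Step 1: good scales.* Put $a=c^2$ and $\rho=c^8$, and let $k$ be least with $2^k\ge c^5$. Fix a site in $B(\ell^2)$ as center, and a stage $m$ with $\ell^{1/2}\le\ell_m\le2^{-k}\ell$. In Steps 1–3, lengths are in units of $\ell_m$. Call $m$ *good* if:

1. The annuli $B(2x)\setminus B(x)$ are uncrossed by the end of stage $m$ for $x=a,4a,\rho,4\rho$, and by the end of stage $m+k$ for $x=\rho/4,\rho/2$.
2. Each third of stage $m$ covers $B(4\rho)$.
3. At most $n_1$ patches of stage $m$ meet $B(8\rho)$, and the parallel lines carrying their sides are at least $\epsilon_0$ apart.
4. None of the next $k$ stages contains a causal path of $a$ steps starting in $B(\rho)$.
5. Some patch of stage $m+k$ contains $B(2^k/8)$.

A square of side at most a quarter of the patch size is covered whole at rate above $1/2$. Together with (1) and Lemma 1, this shows that $m$ is good with probability at least $1-e^{-c/7}$. Here $c$ is large, and $n_1,\epsilon_0$ are chosen in terms of $c$. We now assume that $m$ is good.

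*Step 2: a plus annulus.* Divide into cells of side $\epsilon_1$ each patch from the first third of stage $m$ that meets $B(2\rho)\setminus B(4a)$. Let $E_m$ be the event that, just after each such update, a chosen site in each cell is plus.

By condition 1, $E_m$ depends only on initial spins in $B(8\rho)\setminus B(a)$. It is an intersection of boundedly many increasing events, each of probability at least $1/2$. By the Harris inequality, $\mathbb P(E_m\mid\omega)\ge p>0$, uniformly in $m$ and in $q_0\ge0$.

Assume $E_m$. In one of these patches, the walls longer than $\epsilon_1$ have total length at most $4/\alpha$, and so meet at most $C/\epsilon_1$ cells. Shorter walls stay near the perimeter. Hence the minus area is at most $C\epsilon_1$. Some concentric square at depth between $\epsilon_2/4$ and $\epsilon_2/2$ then has minus boundary length at most $C\epsilon_1/\epsilon_2$. If $\epsilon_1\ll\epsilon_2^2$, fact (F) confines the minus spins to a rim of depth $\epsilon_2$.

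Consider the later patches of stage $m$ that can influence $B(\rho)\setminus B(8a)$. By condition 1, they read only sites of $B(2\rho)\setminus B(4a)$. We proceed in time order.

A patch in the second third reads minus spins only where its sides cross the rims. By (F), it leaves minus spins only within $Cn_1\epsilon_2$ of these crossings. We choose $\epsilon_2$ so that this distance is below $\epsilon_0/2$. By condition 3, no later patch of the stage reads these spins.

By condition 2, the rims have been overwritten before the last third. Its patches therefore have all-plus boundaries. So $B(\rho)\setminus B(8a)$ is plus at the end of stage $m$.

*Step 3: erasing the center.* By monotonicity and condition 1, we may compare with the evolution from a state that is minus exactly on $B(8a)$. Its broken weight is at most $Ca$ and never increases. As in (F), each newly produced minus spin lies within $Ca$ of a minus spin on the boundary of the patch.

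By condition 4, the minus spins stay in $B(Cka^2)\subseteq B(2^k/8)$, with $C$ absolute. Condition 5 then erases them. Thus $B(\rho/2)$ is plus after stage $m+k$, whatever the initial spins in $B(1)$. By condition 1, those spins have no descendants outside $B(\rho/2)$. On $E_m$, therefore, $s_0(t_*)$ does not depend on them.

*Step 4: a decision tree.* Choose $k'$ with $L=2^{k'}\in[64\rho,128\rho)$, and keep only the admissible stages $m\in k'\mathbb N$. Their number is $N\ge\ln\ell/(2\ln L)-3$. For a fixed center, their goodness events are independent. Their events $E_m$ use disjoint sets of initial spins.

More than half of these stages are bad with probability at most $2^Ne^{-cN/14}$. This is at most $C\ell^{-5}$ for large $c$, because $\ln L=O(\ln c)$. So with probability at least $1-C/\ell$, every center in $B(\ell^2)$ has at least $N/2$ good stages. Fix such an $\omega$.

Take uniformly shifted nested grids with cell sides $\ell_m$, $m\in k'\mathbb N$. Order the $L^2$ children of each cell at random, and visit sites depth first. Query a spin only if $f=s_0(t_*)$ still depends on it, given the earlier answers. Skipped spins are irrelevant, so conditioning on them as well does not change $f$.

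Fix a site $j$. Independently for each $m$, with probability at least $1/(2L^2)$, its cell comes last among its siblings and is at least $8\rho$ cells from the edge of its parent. All spins determining the event $E_m$ centered at $j$ then precede $j$. If $m$ is good and $E_m$ holds, $j$ is skipped. Hence $j$ is queried with probability at most
$$\nu=(1-p/2L^2)^{N/2}\le C\ell^{-\epsilon}.$$

The OSSS inequality [11] states that a $\pm1$-valued function of independent bits satisfies $\operatorname{Var}f\le\sum_j\mathbb P(j\text{ queried})\,\mathbb P(j\text{ pivotal})$. Our $f$ is increasing, so Russo's formula gives $1-(\mathbb Ef)^2\le\nu\,d\mathbb Ef/dq_0$. Thus $\mathbb E[f\mid\omega]\ge\tanh(q_0/\nu)$. In all other environments $\mathbb E[f\mid\omega]\ge0$. ∎

For a quench of the ferromagnet, the upper bounds of Theorems 2 and 3(a) give the true exponents.

**Theorem 5.** *For a quench of the RBFM with any fixed $c>0$ and large $\ell$,*
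$$C^{-1}\ell^{-3/2}\le M-e^{-c}\le C\ell^{-3/2}\ln^{3/2}\ell,\qquad\chi\asymp\ell^{1/2}.$$
*As $\ell\to\infty$, $q\to0$ if $q_0^2\ell\to0$. If $q_0^2\ell\to\infty$, the origin, conditioned on having been covered, is plus with probability tending to one.*

The exponents satisfy $\lambda+\kappa=d$, as expected in the picture of [5]. The proof rests on showing that a patch takes an approximate majority vote of its boundary.

For an arc $I\subseteq\Pi$, let $\Phi_I(\eta)$ be the least weight of a join for the boundary condition equal to $\eta$ on $I$ and plus elsewhere. It is subadditive over disjoint arcs. It changes by at most one when a spin is flipped. The difference $\Delta_I(\eta)=\Phi_I(\eta)-\Phi_I(-\eta)$ is odd in $\eta$, and $|\Delta_I|\le|I|$. For fair spins $u$, the bounded-differences inequalities give
$$\mathbb E\Delta_I(u)^2\le|I|,\qquad\mathbb P(|\Delta_I(u)|\ge x)\le2e^{-x^2/2|I|}.\tag{6}$$

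Let $I$ be either of the two arcs between the ends of a wall $w$. The other walls ending in $I$ form an optimal join for one of $\pm\eta$ on $I$. Adding $w$ gives an optimal join for the other. So the weight of $w$ is
$$J(w)=|\Delta_I(\eta)|.\tag{7}$$

Given a site $o\in Q$, let $I(w)$ be the arc that $w$ separates from $o$. These arcs are nested or disjoint, and
$$\eta_j=\sigma_o\,(-1)^{\#\{w:\ j\in I(w)\}}.\tag{8}$$
If the length $|w|$ is less than a quarter of the depth of $o$, then $|I(w)|\le|w|$.

Call $(J,u)$ *typical* if no path of $\ell^{1/5}$ or more edges in the patch is light, and $|\Delta_I(u)|\le\ell^{1/20}|I|^{1/2}$ for all arcs $I$. By (2) and (6), this fails with probability smaller than any power of $\ell$. Let $f$ now denote the central spin of the patch. To *plant* means to set to plus some runs of a fixed length $K$, at mutual distances at least $\ell^{1/4}$.

**Lemma 3.** *For large $\ell$ the following hold.*

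*(a) For typical $(J,u)$, with or without planting, all walls are shorter than $\ell^{1/5}$. All deeper spins therefore equal $f$.*

*(b) Fix $\epsilon\in(0,1)$ and let $(J,u)$ be typical. Suppose that $\eta$ is plus on an arc of length $\epsilon\ell$, and that $\eta\ge u$ except at $\alpha\epsilon\ell/16$ sites or fewer. Then all spins at depth at least $\epsilon\ell$ are plus.*

*(c) For each $\beta>0$ there is $\Lambda$ such that independent boundary spins of mean at least $\Lambda\ell^{-1/2}$ make all spins deeper than $\ell^{1/5}$ plus, with probability at least $1-\beta$.*

*(d) For fair boundary spins, $\sum_j\mathbb E[fu_j]\ge\ell^{1/2}/C$.*

*Proof.* (a) A wall of length $n$ has an arc of length at most $2n$. If $n\ge\ell^{1/5}$, then (7) gives
$$\alpha n\le\ell^{1/20}\sqrt{2n}+4K(1+n\ell^{-1/4}),$$
which is impossible.

(b) By monotonicity, assume that $\eta=u$ off the plus arc and the exceptional sites. Suppose that a site $o$ at depth at least $\epsilon\ell$ is minus. By (8), some $I(w)$ contains the plus arc, and so $|w|\ge\epsilon\ell/4$. Applying (7) to the complementary arc gives $\alpha\epsilon\ell/4\le o(\ell)+\alpha\epsilon\ell/8$, a contradiction.

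(c) First plant $N=\lceil\sqrt\ell\rceil$ runs, and let $\Gamma$ range over the gaps between them. Subadditivity gives
$$\Phi_\Pi(\eta)\le\sum_\Gamma\Phi_\Gamma(u).\tag{9}$$

Suppose that $(J,u)$ is typical and $f=-1$, and take $o$ to be the center. By (8), each run $U$ lies in a nonempty chain of arcs $I(w_1)\subsetneq\dots\subsetneq I(w_k)$. By (a), the chains of different runs are disjoint. Put $I(w_0)=U$, and write $I(w_i)\setminus I(w_{i-1})$ as two flanks $F_i$ and $F_i'$.

Each gap is now cut into flanks and one middle piece. Every remaining wall has its arc inside one piece. By (8), the walls in a piece form a join for $u$ or $-u$ on that piece, and for $-u$ if it is a middle piece. Using subadditivity again,
$$\Phi_\Pi(\eta)\ge\sum_\Gamma\Phi_\Gamma(-u)+\sum_U\sum_i\big[J(w_i)-|\Delta_{F_i}(u)|-|\Delta_{F_i'}(u)|\big].\tag{10}$$

Call $n\ge K$ *bad* for $U$ if, within distance $n$ of $U$ along $\Pi$, a light path of $n$ edges starts, or an arc $F$ with $|F|\le n$ has $|\Delta_F(u)|>\alpha n/4$. By (2) and (6), this has probability at most $Cn^2e^{-\alpha^2n/32}$. So $X_U=\sum_{n\text{ bad}}2n$ has mean bounded uniformly in $K$.

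A bracket in (10) with $|I(w_i)|=n$ is at least $\alpha n/2$ if $n$ is not bad, and is always at least $-n$. The lengths within a chain are distinct. Thus (9) and (10) give
$$\sum_\Gamma\Delta_\Gamma(u)+\sum_UX_U\ge\alpha KN/2.$$
Given $J$, the terms of the first sum are independent and centered. By (6), its expected absolute value is at most $2\sqrt\ell$. Markov's inequality now gives $\mathbb P(f=-1)\le C/K+o(1)$.

To pass to a uniform bias $q_0\le1/2$, consider a block of $K$ spins. By Russo's formula, the bias raises the probability of every nontrivial increasing event by at least $4^{-K}q_0$. By Strassen's theorem, the biased law therefore dominates the fair law with each block independently set to plus with probability $4^{-K}q_0$.

Take $q_0=K4^K\ell^{-1/2}$. About $4\sqrt\ell$ blocks are set, and the expected number of pairs closer than $\ell^{1/4}$ is $O(\ell^{1/4})$. With probability tending to one, they include $N$ well-separated runs. Monotonicity and (a) give (c).

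(d) Let $S$ be the sum of the boundary spins, and put $g(S)=\mathbb E[f\mid S]$. The function $g$ is odd, nondecreasing and independent of the bias. By (c), $\mathbb Eg(S)\ge1/2$ at bias $\Lambda\ell^{-1/2}$ for some $\Lambda$. At that bias, $S\le(4\Lambda+8)\sqrt\ell$ with probability at least $15/16$.

Hence $g\ge1/4$ beyond this value. Fair spins exceed it with probability bounded below, by the central limit theorem. Since $g(S)S\ge0$, we get $\mathbb E[fS]=\mathbb E[g(S)S]\ge\sqrt\ell/C$. ∎

*Proof of Theorem 5.* The upper bounds, and the case $q_0^2\ell\to0$, follow from Theorems 2 and 3(a) with $\gamma=1$. By monotonicity, $\mathbb E[s_j(0)s_0(c)\mid\omega]\ge0$ for every $j$. For lower bounds we may therefore keep only selected patch histories.

We have $\chi=\sum_j\mathbb E[s_j(0)s_0(c)]$. With probability at least $1/C$, exactly one patch meets $B(3\ell)$, and it contains the origin at depth at least $\ell/4$. Lemma 3(a,d) then gives $\chi\ge\sqrt\ell/C$.

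For $M$, keep the histories in which exactly two patches meet $B(3\ell)$, first $Q_1$ and then $Q_2=Q_1+v$. Require that $0\in\partial Q_1$, that the origin has depth at least $\ell/4$ in $Q_2$, and that $\ell/16\le|v_1|,|v_2|\le7\ell/8$. For each of the $4\ell$ positions of $Q_1$, these histories have total probability at least $\ell^{-2}/C$.

Suppose that both patches are typical with $u=s(0)$, and let $f$ be the central spin of $Q_1$. By Lemma 3(a), $\partial Q_2$ carries the sign $f$ on an arc of length at least $\ell/5$. Elsewhere it carries the initial spins, apart from $O(\ell^{1/5})$ sites. Lemma 3(b) and spin reversal give $s_0(c)=f$. Summing over the positions of $Q_1$,
$$M-e^{-c}\ge C^{-1}\ell^{-2}\Big(\sum_j\mathbb E[fu_j]-o(1)\Big)\ge C^{-1}\ell^{-3/2}.$$

Finally, let $q_0^2\ell\to\infty$, and couple the initial state above a fair state $u$. Outside an event of arbitrarily small probability, at most $n_1$ patches lie on causal paths to the origin. We may also assume that the lines carrying their sides are at least $\epsilon_0\ell$ from one another when parallel, and from the origin.

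We claim that, for every $\epsilon>0$, each of these patches is plus at depth $\epsilon\ell$ and beyond after its update, with probability tending to one. Use induction in time order.

If the boundary of the patch meets no earlier patch, apply Lemma 3(c). Otherwise, use the inductive hypothesis with a much smaller $\epsilon'$. The most recent patch meeting this boundary leaves on it a plus arc of length at least $\epsilon_0\ell/2$. All but $Cn_1\epsilon'\ell$ boundary spins are plus or still have their initial values, and so are at least $u$. Lemma 3(b) completes the induction. Applying the claim to the last patch covering the origin proves the theorem. ∎

In conclusion, a patch can retain only the information that it reads on its boundary. This forces algebraic loss of the initial state in spin glasses of every dimension, including three. In the planar ferromagnet it leads to the Fisher–Huse bound and, for a single quench, to exact exponents. The doubling dynamics of that model, at large coverage, recovers every bias.

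Several questions remain. The positive constants $\gamma$ and $\epsilon$ obtained for the doubling schedule are very small. The constant $c_0$ has not been computed, so Theorem 4 is not claimed at the coverages simulated in [1,2]. For the spin glass we prove neither a lower bound on $M$ nor recovery. The values $3/2$ and $1/2$ lie within the error bars of [1,2], but whether they hold for the doubling schedule is open.

**References**

[1] C. K. Thomas, O. L. White and A. A. Middleton, arXiv:0708.0683.

[2] J. Yang and A. A. Middleton, arXiv:1703.09806.

[3] D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 373 (1988).

[4] C. Yeung, M. Rao and R. C. Desai, arXiv:cond-mat/9409108.

[5] H. Yoshino, A. Lemaître and J.-P. Bouchaud, arXiv:cond-mat/0009152.

[6] C. M. Newman and D. L. Stein, arXiv:cond-mat/9908455.

[7] L. R. Fontes, R. H. Schonmann and V. Sidoravicius, Commun. Math. Phys. **228**, 495 (2002); R. Gheissari and A. Sly, arXiv:2605.08052.

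[8] S. Bravyi, D. Poulin and B. Terhal, arXiv:0909.5200.

[9] E. Lubetzky and A. Sly, J. Amer. Math. Soc. **29**, 729 (2016); J. Miller and Y. Peres, Ann. Probab. **40**, 535 (2012).

[10] A. C. D. van Enter, K. Netočný and H. G. Schaap, arXiv:math-ph/0408024.

[11] R. O'Donnell, M. Saks, O. Schramm and R. Servedio, Proc. 46th IEEE FOCS, 31 (2005); H. Duminil-Copin, A. Raoufi and V. Tassion, Ann. Math. **189**, 75 (2019).

[12] H. Kesten, *Aspects of first passage percolation*, Lecture Notes in Math. **1180** (1986).
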